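\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The structure of nonsymmetric primitive translation schemes on $p^2$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Feng and Momihara states that a nonsymmetric primitive translation scheme on $p^2$ vertices, $p$ a prime, has at least five classes. We determine these schemes for any number of classes, apart from one case. Their relations are the orbits of a cyclic or dihedral group extended by scalars of odd order. The classification is complete if $p\equiv1\pmod 4$, if some nontrivial relation is symmetric, or if there are at most seven classes. The case left open arises only if there is a skew-symmetric eight-class scheme of this kind with unequal valencies. We also find the least possible number of classes for every $p$.
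\end{abstract}
\maketitle

\section{Introduction}

By the multiplier theorem of Schur and Wielandt \cite[Thm.~2.10.1]{bcn}, the relations of a translation scheme on $p$ vertices are the orbits of a subgroup of $\F_p^*$. The analogue on $p^2$ vertices is false. Every partition of the $p+1$ lines through the origin of $\F_p^2$ defines a translation scheme \cite{gik}, and many of these schemes come from no group \cite{hhp,w64}. They are all symmetric, however, which suggests the following question.

\begin{prob}\label{prob}
Are the relations of a nonsymmetric primitive translation scheme on $p^2$ vertices always the orbits of a subgroup of $\mathrm{GL}_2(p)$?
\end{prob}

Permutation groups of degree $p^2$ were studied by Wielandt \cite{w69} and by Dobson and Witte \cite{dw}. Asadian and Ponomarenko \cite{ap} described which of the above symmetric schemes come from groups. For nonsymmetric schemes with no group assumed, the closest result we know is the theorem of Feng and Momihara \cite{fm} that there is no primitive example with at most four classes.

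In this paper we answer Problem~\ref{prob} affirmatively, except in one case. To describe the groups, let $N$ be a nondegenerate quadratic form on $\F_p^2$. Put $\epsilon=1$ if $N$ is split and $\epsilon=-1$ otherwise, so that $\mathrm{SO}(N)$ is cyclic of order $p-\epsilon$. Let $C_n\le \mathrm{SO}(N)$ have odd order $n\ge3$, let $D_n$ be generated by $C_n$ and a reflection of $N$, and let $H$ be a group of scalars of odd order. We call the groups
\[
H\times C_n\quad(N\text{ nonsplit}),\qquad\qquad H\times D_n\quad(N\text{ split or nonsplit})
\]
{\it standard}. The first family gives the cyclotomic schemes. Theorem~\ref{main} says that a nonsymmetric primitive translation scheme on $p^2$ vertices is the orbit scheme of a standard group, unless $p\equiv3\pmod4$ and it has a skew-symmetric eight-class fusion with unequal valencies. We have not been able to decide whether this exception occurs.

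Theorem~\ref{few} is unconditional. For $p\ge5$, the least number of classes is $5$ if $p\equiv3\pmod 4$, and is $3\cdot2^{s-1}$ if the $2$-part of $p-1$ is $2^s\ge4$. The same theorem lists all the schemes with at most seven classes.

The operator $T$ below extends to all characters of $\F_p^*$ the multiplication by a relative difference set used in \cite{fm}. Treating invariant functions as polynomials over $\F_p$ is an idea of Wielandt \cite{w69}. We also use the linear form of Vosper's theorem \cite{bsz} and Wronskians of lacunary polynomials in the manner of R\'edei \cite{redei}.

We do not use the theorem of \cite{fm}. For two nonsymmetric pairs, its proof in the arXiv version passes to the dual scheme in order to make a determinant equal to $\pm1$. A determinant $\pm p$ is not removed by that step, and our argument covers this case too.

\section{Preliminaries}

Throughout, $\cX$ is a nonsymmetric primitive translation scheme on a group $V$ of order $p^2$, and {\it relation} means a nontrivial relation, viewed as a subset of $V$. By Schur's theorem, a primitive Schur ring over a cyclic group of composite order is trivial \cite[\S25]{w64}. Hence $V=\F_p^2$, and $p$ is odd because $\cX$ is nonsymmetric. We write
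\[
p-1=2^sh\quad(h\text{ odd}),\qquad j=(p-1)/2,\qquad i^*=p-1-i .
\]
Let $\cP$ be the set of lines through $0$, and let $[u,w]$ be the determinant. We use $[\ ,\ ]$ to regard the dual scheme $\cX'$ as a scheme on $V$. A sum of a given number of $p$-th roots of unity determines its terms. So for every relation $R$ of $\cX$,
\begin{equation}\label{multi}
\text{the multiset }\{[u,w]:u\in R\}\text{ depends only on the $\cX'$-relation of }w.
\end{equation}
The same holds with $\cX$ and $\cX'$ exchanged, as do all statements of this section.

The group $\F_p^*$ permutes the relations. Each orbit covers the nonzero vectors of a set $X\subseteq\cP$ of lines, which we call a {\it block}. Counting zeros in \eqref{multi} shows that $\cX$ and $\cX'$ have the same blocks. Put $k_X=|X|$. By primitivity no block has size $1$, so $p\nmid k_X$. Let $H_X\le\F_p^*$ be the stabilizer of a relation in $X$, and let $e_X$ be the $2$-part of $|H_X|$. Since $\cX$ is nonsymmetric, $e_X=1$ for some $X$. Let $P_X$ be a form of degree $k_X$ over $\F_p$ with zero set $X$.

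Let $\omega$ be the Teichm\"uller character of $\F_p^*$ for a fixed prime ideal over $p$. Characters are extended by zero. A function $f$ on $V\setminus\{0\}$ has {\it weight} $i$ if $f(\lambda u)=\omega^i(\lambda)f(u)$. Let $A_i$ be the space of complex functions of weight $i$ that are constant on each relation, and put
\[
S_i=\{X: |H_X|\text{ divides }i\}.
\]
Fix a relation $R_X$ in each block. Then $A_i$ has the basis $f_{X,i}$, $X\in S_i$, where $f_{X,i}$ is $\omega^i(\lambda)$ on $\lambda R_X$ and is zero off $X$. The symbols $H_X',e_X',A_i',S_i',f_{X,i}'$ refer to $\cX'$. We write $f\sim g$ if $f/g$ is a nonzero constant on the block under discussion.

\begin{lem}\label{prod}
Suppose that $X\in S_i'$ and that $k_X$ is prime to the order of $\omega^i$. Then every block $Z\ne X$ lies in $S_i$, and $f_{Z,i}\sim\omega^i(P_X)^{1/k_X}$ on $Z$. Here $1/k_X$ is taken modulo the order of $\omega^i$.
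\end{lem}
\begin{proof}
By \eqref{multi}, the product of $[u,w]$ over all $w$ in a dual relation in $X$ is constant on each relation. This product is a nonzero multiple of $P_X(u)^{|H_X'|}$. Hence $\omega^i(P_X)^{1/k_X}\in A_i$, and this function vanishes only on $X$.
\end{proof}

For $f$ of weight $i\not\equiv0\pmod{p-1}$, define
\[
(Tf)(w)=\sum_{[u,w]=1}f(u)=\sum_{u\in\cP}f(u)\,\omega^{-i}([u,w]).
\]
For distinct $u,v\in\cP$, the ratio $[u,w]/[v,w]$ takes each value in $\F_p^*$ once. Hence $T^2=(-1)^ip$ and $\sum_\cP|Tf|^2=p\sum_\cP|f|^2$. By \eqref{multi} we get $TA_i=A'_{-i}$, and so $|S_i|=|S_i'|$.

\begin{lem}\label{det}
If $T$ maps $\la f_{X,i}:X\in S\ra$ onto $\la f'_{Z,-i}:Z\in S'\ra$, then $\prod_{X\in S}k_X=\prod_{Z\in S'}k_Z$.
\end{lem}
\begin{proof}
Let $M$ be the matrix of this map. Both $M$ and $pM^{-1}$ have algebraic integer entries. So the rational number $|\det M|^2=p^{|S|}\prod k_X/\prod k_Z$ is a power of $p$.
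\end{proof}

We now reduce modulo the prime ideal. Let $\bar A_i$ be the $\Fb$-span of the reductions $\bar f_{X,i}$. Let $\Sym_i$ be the space of binary forms of degree $i$ over $\Fb$; for $i\le p$ we identify forms with functions on $V$. Put $B_i=\bar A_i\cap\Sym_i$ and $B_i'=\bar A_i'\cap\Sym_i$. A product of two spaces means the span of the products of their elements. Comparing degrees of polynomials gives
\begin{equation}\label{cd}
\dim B\tilde B\ge\dim B+\dim\tilde B-1
\end{equation}
for any nonzero spaces $B,\tilde B$ of forms.

\begin{lem}\label{dual}
Let $0<i<p-1$.
\begin{enumerate}
\item[(i)] $\dim B_i+\dim B_{i^*}=|S_i|$ and $\dim B_i=\dim B_i'$. In particular, $|S_j|$ is even.
\item[(ii)] Averaging a form of degree $i$ over each relation gives an element of $B_i$. In particular, $B_i\neq0$ if some $X\in S_i$ has $k_X\le i+1$.
\item[(iii)] If $B_i$ and $B_{i^*}$ are nonzero, then $B_iB_{i^*}$ consists of all forms of degree $p-1$ that are constant on each block and vanish on the blocks outside $S_i$.
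\end{enumerate}
\end{lem}
\begin{proof}
Pair functions of weights $i$ and $i^*$ by $\sum_{u\in\cP}f(u)g(u)$. The space $\Sym_{p-1}$ consists of the functions on $\cP$ with sum zero. So $\Sym_i$ and $\Sym_{i^*}$ are orthogonal, and by dimension each is the annihilator of the other. The pairing of $\bar A_i$ with $\bar A_{i^*}$ is nondegenerate since $p\nmid k_X$. Thus
\[
\dim B_i+\dim B_{i^*}\le|S_i|,\qquad \dim B_i'+\dim B'_{i^*}\le|S_i|.
\]
The reduction of $T$ sends $f$ to the form $\sum_u f(u)[u,w]^{i^*}$, and its kernel is $\Sym_i$. Thus $\dim B_i+\dim B'_{i^*}\ge|S_i|$, and likewise $\dim B_{i^*}+\dim B_i'\ge|S_i|$. All four inequalities are therefore equalities, which proves (i).

The average of a form lies in $\bar A_i$ and annihilates $B_{i^*}$, so it lies in $B_i$ by (i). If $k_X\le i+1$, apply this to a form vanishing at all points of $X$ but one. This proves (ii). The space in (iii) has dimension $|S_i|-1$ and contains $B_iB_{i^*}$, so (iii) follows from (i) and \eqref{cd}.
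\end{proof}

\section{Blocks of odd size}

We call a block odd or even according to its size. The number of odd blocks is even.

\begin{lem}\label{parity}
Let $X$ be an even block with $e_X=1$. Then the number of odd blocks $Z$ for which $e_Z'$ is the $2$-part of $k_X$ is odd.
\end{lem}
\begin{proof}
For a $2^s$-th root of unity $c$, let $a_c(w)$ count the vectors $u$ with $[u,w]=1$ and $f_{X,h}(u)=c$. It is constant on dual relations, and $a_c(\lambda w)=a_{\omega^h(\lambda)c}(w)$. So for $w$ in a block $Z$, the function $c\mapsto a_c$ is constant on the cosets of the group of order $e_Z'$, and
\[
\Sigma_Z=\frac{k_Z}{k_X}\sum_ca_ca_{-c}
\]
depends only on $Z$. Each ordered pair of distinct lines of $X$ contributes to $\sum_c a_c(w)a_{-c}(w)$ for exactly $h$ points $w\in\cP$. Hence $\sum_Z\Sigma_Z=(k_X-1)h$ is odd.

Put $\kappa=e_Z'k_Z/k_X$. Count the pairs $(u,w)$ with $[u,w]=1$, $f_{X,h}(u)=c$ and $w$ in a fixed dual relation in $Z$. Their number is $k_Z|H_Z'|a_c$. It is divisible by $k_X$, by \eqref{multi} for $\cX'$. Thus $\kappa a_c$ is a $2$-adic integer.

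If $e_Z'=1$, pairing $c$ with $-c$ shows that $\Sigma_Z$ is even. Suppose $e_Z'>1$. Then $\sum a_c$ is even, so $Z\ne X$ and $\sum a_c=k_X$. Summing over coset representatives, we have
\[
\Sigma_Z=\sum(\kappa a_c)a_c,\qquad k_Z=\sum\kappa a_c.
\]
If $\kappa$ is not a $2$-adic unit, every term of the first sum is even. If it is a unit, then $\Sigma_Z\equiv k_Z\pmod2$. The lemma follows.
\end{proof}

\begin{lem}\label{types}
The scheme $\cX$ is of one of the following types.
\begin{enumerate}
\item[(I)] Every block $X$ is odd and has $e_X=e_X'=1$.
\item[(II)] There are exactly two odd blocks $Y,W$. They satisfy $k_Y=k_W$ and $e_Y=e_W'<e_Y'=e_W$. Every other block $Z$ has $e_Z,e_Z'\le e_Y$.
\end{enumerate}
If there are just two blocks, they have the same size. If $\cX$ is of type {\rm(I)} with four blocks, then $p\equiv3\pmod4$.
\end{lem}
\begin{proof}
If $Y$ is odd, Lemma~\ref{prod} gives $e_Z\le e_Y'$ and $e_Z'\le e_Y$ for all $Z\ne Y$. So $e_Y=e_W'$ for any two distinct odd blocks $Y,W$.

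If $e'$ takes two values on the odd blocks, it follows that there are only two odd blocks. Then (II) holds, where $k_Y=k_W$ comes from Lemma~\ref{det} with $i=e_Wh/2$, $S=S_i$ and $S'=S_i'$. Otherwise, Lemma~\ref{parity} shows that every block with $e_X=1$ is odd. Then $e_X=e_X'=1$ on the odd blocks, hence on all blocks, and (I) holds.

For the last two assertions we may assume (I). Lemma~\ref{prod} then gives $A_i=A_i'$ whenever $h\mid i$. For $f=f_{Y,h}$, the function $f\cdot Tf$ is constant on $Y$. Its sum over $Y$ is $\sum_{u,w}f(u)f(w)\omega^{-h}([u,w])=0$, because $h$ is odd. So $Tf$ vanishes on $Y$. If there are two blocks, Lemma~\ref{det} shows that their sizes agree.

Suppose there are four blocks $1,2,3,4$ and $p\equiv1\pmod4$. Write $Tf_{X,j}=\sum_ZM_{XZ}f_{Z,j}$. The integer matrix $M$ satisfies $M^2=pI$, so its trace is zero. The numbers $a_{XZ}=k_ZM_{XZ}$ are symmetric in $X,Z$, and are odd exactly when $X\ne Z$. Recall that $\alpha+\beta\equiv\alpha\beta+1\pmod 4$ for odd $\alpha,\beta$. With $a=a_{13}a_{14}a_{23}a_{24}$, the equations $(M^2)_{12}=(M^2)_{34}=0$ give
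\[
a_{11}+a_{22}+ak_3k_4+1\equiv a_{33}+a_{44}+ak_1k_2+1\equiv0\pmod4.
\]
Adding, we get $2\equiv k_1k_2+k_3k_4\equiv p-1\pmod4$, a contradiction.
\end{proof}

\section{Partitions of the projective line}

In this section $\cP$ is partitioned into $r$ {\it cells} $Z$, of sizes $k_Z$ prime to $p$. Let $\cH$ be the $(r-1)$-dimensional space of forms of degree $p-1$ that are constant on each cell. We call the partition {\it cyclic} if each cell is a full fibre of $(x/y)^d$ on $\mathbb P^1(\Fb)$, for some $d$ and some independent linear forms $x,y$ over $\Fb$.

We choose an affine coordinate $\xi$ over $\Fb$ with the point at infinity in general position, and we write forms as polynomials in $\xi$. In this section only, primes denote derivatives. The form of degree $p+1$ vanishing on $\cP$ is
\[
D=\xi^p\ell_1+\ell_2\quad(\deg\ell_1,\deg\ell_2\le1),\qquad\text{so that}\quad D''=0.
\]
For $F\in\Sym_{p-1}$, the residues of $F\,d\xi/D$ are the values of $F$ on $\cP$, up to a common factor. Put $L_Z=P_Z'/(k_ZP_Z)$. Then $D'/D=\sum k_ZL_Z$, and $\sum k_Z=1$ in $\F_p$.

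\begin{lem}\label{square}
Let $P,Q$ be coprime forms of degree $d$, where $2\le d\le(p+1)/2$. Suppose that the cells are unramified fibres of $P/Q$ and that $J=P'Q-PQ'$ is a square. Then the pencil $\la P,Q\ra$ is spanned by two $d$-th powers, so the partition is cyclic.
\end{lem}
\begin{proof}
For $F$ in the pencil put $L=F'/(dF)$. The Hessian
\[
\mathrm{He}(F)=dFF''-(d-1)F'^2=d^2F^2(L'+L^2)
\]
has degree at most $2d-4$. Put $\delta=L-D'/D=\sum k_Z(L-L_Z)$. Since $D''=0$, we have $L'+L^2=\delta'+2\delta D'/D+\delta^2$.

Let $\xi_0$ be a root of $J$, of multiplicity $a\ge2$, and write $O(m)$ for terms of order at least $m$ at $\xi_0$. Fix a member $F_0$ of the pencil with $F_0(\xi_0)\ne0$. Every member is $F_0\cdot(\text{constant}+O(a+1))$, and $L-L_Z$ is a constant times $J/(FP_Z)$. If $F(\xi_0)\neq0$, it follows that $\delta=c\delta_0+O(2a+1)$ with $\delta_0=J/F_0^2$ and $c$ constant. Hence
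\[
\mathrm{He}(F)=c_FF_0^2\,(\delta_0'+2\delta_0D'/D)+O(2a)
\]
with $c_F$ constant. So the Wronskian of the Hessians of two general members has order at least $3a-2\ge2a$ at $\xi_0$. It thus has at least $4d-4$ zeros, and must vanish. As $2d-4<p$, all the Hessians are proportional. Therefore $\mathrm{He}(F)=q(F)F_1$ for a fixed form $F_1$ and a quadratic form $q$ on the pencil.

Since $d<p$, we have $\mathrm{He}(F)=0$ only if $F$ is a $d$-th power. So it remains to exclude a double zero of $q$. After a change of coordinate such a zero is $F=1$. For any other member $G$, the term $\lambda dG''$ of $\mathrm{He}(1+\lambda G)$ then vanishes. So $\deg G\le1<d$, and the pencil has a common root at infinity, a contradiction.
\end{proof}

\begin{lem}\label{pencil}
Let $B,\tilde B$ be spaces of forms, of dimensions $b,\tilde b\ge2$, with $b+\tilde b=r$ and $B\tilde B\subseteq\cH$.
\begin{enumerate}
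\item[(i)] There are coprime forms $P,Q$ of a common degree $d$ and forms $F_0,\tilde F_0$ with $B=F_0\la P,Q\ra^{b-1}$ and $\tilde B=\tilde F_0\la P,Q\ra^{\tilde b-1}$. The form $E=F_0\tilde F_0$ has no zero on $\cP$. The function $t=P/Q$ takes a constant value $t_Z$ on each cell $Z$, and these values are distinct.
\item[(ii)] If $6\le r\le p$, then the cells are full fibres of $t$. Moreover, in each fibre of $t$ all points have the same ramification index.
\item[(iii)] Let $r=4$ and $B=\tilde B$. Suppose that all cells have the same size, or that $t$ can be chosen so that $t_Z^4=1$ and $k_Z$ depends only on $t_Z^2$. Then the partition is cyclic, with $\la P,Q\ra=\la x^d,y^d\ra$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The members of $B$ vanishing at $b-2$ general points form a space $F\la1,t\ra$ with $t$ nonconstant. The members of $\cH$ vanishing there form a space of dimension $\tilde b+1$. Hence $\dim(\tilde B+t\tilde B)=\tilde b+1$. A finite-dimensional space of rational functions with this property has a basis in geometric progression with ratio $t$ \cite[Section~2]{bsz}. The same argument with $B$ and $\tilde B$ exchanged gives such a basis for $B$. This proves the first assertion. By \eqref{cd}, $\cH=E\la P,Q\ra^{r-2}$, so $E$ has no zero on $\cP$.

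Choose $Q$ without zeros on $\cP$ and put $\Lambda=EQ^{r-2}$. The residue $\rho_Z$ of $\Lambda/D$ is constant on each cell, and hence so is $t$. The vectors $(\rho_Zt_Z^a)_Z$, $0\le a\le r-2$, span the hyperplane $\sum k_Zc_Z=0$. Hence the $t_Z$ are distinct, and after scaling $E$ we have
\[
k_Z\rho_Z=\prod_{X\ne Z}(t_Z-t_X)^{-1}.
\]

We next derive the identities used for (ii) and (iii). Put
\[
\eta=\frac{\Lambda}{D}\prod_Z(t-t_Z).
\]
Then $Q^2\eta$ is a polynomial of degree at most $2d-2$. Comparing residues shows that
\begin{equation}\label{L}
L=L_Z-\frac{\eta}{t-t_Z}
\end{equation}
is independent of $Z$. Using two different cells, we see that $QL$ is a polynomial. Put $\theta=-\Lambda'/\Lambda-L$. Let $E_0$ be the product of the distinct linear factors of $E$, and let $\nu=\deg E_0$. Then $E_0Q\theta$ is a polynomial. Each of $\theta$, $t'$, $\eta$ is $O(\xi^{-2})$ at infinity.

Let $u\in Z$. By \eqref{L}, $t'(u)=k_Z\eta(u)$. Also by \eqref{L},
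\[
k_Z\Lambda\prod_{X\ne Z}(t-t_X)=D'-D\Bigl(L+\eta\sum_{X\ne Z}\frac{k_X}{t-t_X}\Bigr).
\]
Take the logarithmic derivative at $u$ and use $D''=0$. We obtain
\begin{equation}\label{w}
t'(u)=k_Z\eta(u),\qquad\theta(u)=w_Z\eta(u),\qquad w_Z=\sum_{X\ne Z}\frac{k_Z+k_X}{t_Z-t_X}.
\end{equation}
Call a triple $(\alpha,\beta,\gamma)$ of polynomials {\it admissible} if $\deg\alpha\le r-3$, if $\deg\beta,\deg\gamma\le r-4$, and if $\alpha(t_Z)w_Z+\beta(t_Z)k_Z+\gamma(t_Z)=0$ for every $Z$. For such a triple,
\begin{equation}\label{rel}
\alpha(t)\theta+\beta(t)t'+\gamma(t)\eta=0.
\end{equation}
Indeed, $E_0Q^{r-2}$ times the left side is a polynomial of degree at most $p-3$, and it vanishes on $\cP$ by \eqref{w}.

Finally, suppose that $\eta=\kappa t'$ with $\kappa$ constant. By \eqref{L}, a point over $t_Z$ with ramification index $e$ has $\kappa e=1/k_Z$ if it lies in $Z$, and $\kappa e=0$ otherwise. As $e\le d<p$, we conclude that
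\begin{equation}\label{fib}
\eta=\kappa t'\ \Longrightarrow\ \text{each cell $Z$ is a full fibre, with constant index }e\equiv(\kappa k_Z)^{-1}.
\end{equation}

(ii) Take $Q$ with simple roots. The admissible triples form a space of dimension at least $2r-8$. Suppose they are all proportional over $\Fb(t)$. Since $2r-8>r-3$, they all have $\beta=\gamma=0$. Then $r=6$ and $(1,0,0)$ is admissible, so every $w_Z$ is zero. But $\sum t_Zw_Z=(r-1)(p+1)=5\neq0$ in $\F_p$.

So \eqref{rel} gives two independent equations, and $\eta=\kappa(t)t'$, $\theta=g(t)t'$ for rational functions $\kappa,g$. The only poles of $\eta$ are at most double and lie at the roots of $Q$. Hence $\kappa$ has no pole and is constant, and \eqref{fib} applies. Now consider a point of index $e$ over a finite value $t_0$ other than the $t_Z$. There $\eta$ and $\Lambda$ have order $e-1$. The residue of $\theta$ is therefore $1-e=e\operatorname{Res}_{t_0}g$, so $t_0$ determines $e$.

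(iii) Here $E$ is a square. If all cells have size $k$, then $(0,1,-k)$ is admissible. By \eqref{fib} the cells are unramified fibres. Then $Q^2t'$ is a constant times $E$, and Lemma~\ref{square} applies.

Otherwise the cells with $t_Z^2=1$ have a size $k$, and those with $t_Z^2=-1$ have a size $\tilde k\neq k$. As $k+\tilde k=1/2$ in $\F_p$, we compute $t_Zw_Z=k_Z+1/2$. So \eqref{rel} gives $t\theta=t'+\eta/2$, which can be rewritten as
\[
\theta=\frac{(EP^2)'}{EP^2}+L+\frac{\eta}{t}.
\]
By \eqref{L}, $L+\eta/t$ has poles only at roots of $P$. Comparing with the definition of $\theta$, we find that the poles of $\theta$ are exactly the roots of $E$, and are simple. So $E_0\theta$ is a polynomial of degree at most $\nu-2$.

Suppose $\nu\ge1$. The number $w_Z/\rho_Z=4k_Z(k_Z+1/2)/t_Z^2$ depends only on $k_Z$. So it equals $\lambda+\mu k_Z$ for suitable constants $\lambda,\mu$. The polynomial
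\[
\Pi=E_0EQ^2(\lambda\eta+\mu t')
\]
has degree at most $p+\nu-3$, and it agrees with $E_0\theta D'$ on $\cP$ by \eqref{w}. Their difference is divisible by $D$. Hence
\[
\Pi=\xi^p\Pi_1+\Pi_2,\qquad\deg\Pi_1,\deg\Pi_2\le\nu-2.
\]
Now $E$ divides $\Pi$ and $\Pi'$, so it divides $\Pi_1\Pi'-\Pi_1'\Pi=\Pi_1\Pi_2'-\Pi_1'\Pi_2$. Since $\deg E\ge2\nu$, this Wronskian is zero. Thus $\Pi=\ell^p\Pi_0$ with $\deg\ell\le1$ and $\deg\Pi_0\le\nu-2$. But $\Pi$ has $\nu$ roots of multiplicity at least three, so $\Pi=0$. Then $E_0\theta$ vanishes on $\cP$ and $\theta=0$, although $\theta$ has a pole.

Therefore $\nu=0$. It follows that $\theta=0$, $\eta=-2t'$ and $d=j$. By \eqref{fib}, $k$ and $\tilde k$ divide $d$. Their sum is $d+1$, so one of them is $1$. Hence $t$ is totally ramified at two points.
\end{proof}

\section{Nonsymmetric primitive schemes on $p^2$ vertices}

We return to $\cX$. We call it {\it exceptional} if it is of type (I) with exactly four blocks, not all of the same size. We assume until Theorem~\ref{main} that $\cX$ is not exceptional. We determine the blocks first and the relations afterwards.

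\begin{lem}\label{blocks}
There are a nondegenerate quadratic form $N=xy$ on $V$ and an odd $n\ge3$ such that the blocks are the orbits on $\cP$ of the following group $\Gamma$.
\begin{enumerate}
\item[(I)] In type {\rm(I)}, $N$ is nonsplit and $\Gamma=C_n$.
\item[(II)] In type {\rm(II)}, $\Gamma=D_n=\la C_n,\sigma\ra$, where $\sigma$ exchanges $x$ and $y$. The blocks $Y$ and $W$ are given by $x^n=y^n$ and $x^n=-y^n$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Step 1: cells in type {\rm(II)} with at least three blocks.} Put $i=j$ if $e_W=2^s$, and $i=j-e_Wh/2$ otherwise. Then $S_i$ contains all blocks but $W$, and $S_i'$ contains all blocks but $Y$.

The spaces $B_i$ and $B_{i^*}$ are nonzero. For $i=j$ this is Lemma~\ref{dual}(i). If $i<j$, all blocks lie in $S_j$, so there are at least four. As $k_Y=k_W$, some block of $S_i$ has size at most $(p+1)/4\le i+1$, and Lemma~\ref{dual}(ii) applies.

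For $Z\ne Y,W$, Lemma~\ref{prod} applied to $Y$ in weight $2i$ gives $f_{Z,i}^2\sim(f'_{Z,i})^2$. So $f_{Z,i}/f'_{Z,i}$ takes either one value or two opposite values. In the second case we cut $Z$ into two cells accordingly. Every other block is one cell. Let $c$ blocks be cut, and let $c_0$ blocks other than $Y,W$ be uncut. Then $r=2+2c+c_0$ and $|S_i|=1+c+c_0$. Put
\[
B=B_i+B_i',\qquad\tilde B=B_{i^*}+B'_{i^*},\qquad I=B_i\cap B_i',\qquad\tilde I=B_{i^*}\cap B'_{i^*}.
\]
On each cell the members of $B$ are multiples of one function, and those of $\tilde B$ are multiples of its inverse. So $B\tilde B\subseteq\cH$. The spaces $I,\tilde I$ are supported on the $c_0$ uncut blocks. Orthogonality gives $b+\tilde b\le r$ and $\dim I+\dim\tilde I\le c_0$. Since $b+\tilde b=2|S_i|-\dim I-\dim\tilde I$, both are equalities.

By Lemma~\ref{dual}(iii), $B_i$ does not vanish on $Y$, whereas the nonzero space $B_i'$ does. So $b\ge2$, and likewise $\tilde b\ge2$. Lemma~\ref{pencil}(i) now gives
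\[
c_0=\dim I+\dim\tilde I\le\max(0,c_0-\tilde b)+\max(0,c_0-b).
\]
As $c_0<r$, this forces $c_0=0$.

Let $\pi$ be the permutation of the cells that fixes $Y,W$ and exchanges the two cells of every other block. The map that is $1$ on $\bar A_i$ and $-1$ on $\bar A_i'$ preserves $B$, and permutes the cells as $\pi$ does. The same holds in weight $i^*$. Hence $\pi$ preserves $B\tilde B=\cH$, that is, the hyperplane $\sum k_Zc_Z=0$. Since $\pi$ fixes $Y$, we get $k_{\pi Z}=k_Z$.

Moreover, $\pi$ preserves the cross ratios of the $t_Z$, by the usual argument for Reed--Solomon codes (cf.\ \cite{dur}). Given four cells, the members of $B$ vanishing on $b-2$ other cells form a pencil $F\la P,Q\ra$. The cross ratio in question is that of the four members which vanish on the given cells. So $\pi$ is induced by a M\"obius involution. There is thus a M\"obius transform $\tau$ of $t$ with
\begin{equation}\label{tau}
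\tau_Y=0,\qquad\tau_W=\infty,\qquad\tau_{\pi Z}=-\tau_Z,\qquad k_{\pi Z}=k_Z.
\end{equation}

{\it Step 2: ramification.} In the cases not covered by Step~1, the cells are the blocks. Suppose there are two. Both lie in $S_j$, because $|S_j|$ is even and positive. So $B_j=\la F\ra$ and $\cH=\la F^2\ra$. The blocks $Y,W$ have the same size, so $F^2$ is a constant times the Wronskian of $P_Y$ and $P_W$. By Lemma~\ref{square} the partition is cyclic. In type (I) with more blocks we take $B=\tilde B=B_j$.

In every case $r$ is even. If $r=4$, the partition is cyclic by Lemma~\ref{pencil}(iii). In type (I) this uses that $\cX$ is not exceptional. In type (II) there are three blocks, so $i=j$, and \eqref{tau} supplies the hypothesis.

If $r\ge6$, Lemma~\ref{pencil}(ii) applies. The Riemann--Hurwitz formula reads $\sum(1-1/e)=2-2/d$, summed over the branch values. Its solutions are
\[
(d,d),\quad(2,2,d/2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
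\]
The last three have $d=12,24,60$ and only fibres of even size, so they do not occur. In type (I) there are at least six fibres of odd size, so only $(d,d)$ occurs.

Let $Y$ be an odd block (the one so named, in type (II)), and put $n=k_Y\ge3$. In the cyclic case the cells are fibres of $z=(x/y)^n$. In the remaining case $d=2n$, and $Y,W$ are the fibres of index two. Scale $\tau$ so that the third branch value is $1$. Then $\tau=F_1^2/F_2^2$, where $F_2\pm F_1$ are coprime and their product has just two roots. So they are $n$-th powers $x^n,y^n$, and $\tau=(z-1)^2/(z+1)^2$ with $z=(x/y)^n$.

In both cases the pencil is defined over $\F_p$, and $x=0$, $y=0$ are its only points of index $n$. So this pair is Galois stable. Normalize $x=y=1$ on a vector of $Y$. Then $N=xy$ is defined over $\F_p$. Off $N=0$, the values of $x/y$ on $\cP$ are the $(p-\epsilon)$-th roots of unity. Since $Y$ is the fibre $z=1$, we have $n\mid p-\epsilon$. The values of $z$ off $N=0$ form the group $\mu_\rho$ of even order $\rho=(p-\epsilon)/n$.

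{\it Step 3: conclusion.} If the cells are the blocks, then $N$ is nonsplit because no block has size one, and we are done. Otherwise \eqref{tau} shows that the $\tau_Z$ sum to zero over the cells $Z\ne W$ of any given size.

Suppose $d=2n$, so that $4\le\rho<p$. The numbers $(z-1)/(z+1)$, $z\in\mu_\rho\setminus\{-1\}$, are the roots of $(1+v)^\rho-(1-v)^\rho$. Hence the sum of $\tau_Z$ over the cells of size $2n$ is $-(\rho-1)(\rho-2)/6\ne0$, a contradiction.

So the partition is cyclic. Let $z=\zeta$ on $W$. Like $\tau$, the M\"obius function $(z+\zeta)/(z-\zeta)$ has its pole at $W$ and sums to zero over $\mu_\rho\setminus\{\zeta\}$. So it is proportional to $\tau$. Thus $\zeta=-1$, and $\pi$ is $z\mapsto1/z$, which is induced by $\sigma$.
\end{proof}

We keep the notation $z$ and $\rho$. If $N$ is split, the two lines $N=0$ form a block $X_0$. All blocks other than $X_0$ are called {\it ordinary}. The group $\Gamma$ multiplies each $P_X$ by $\pm1$. So on each ordinary block, $P_X^2/N^{k_X}$ and $\omega^j(N)$ are constant.

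\begin{lem}\label{spread}
Let $i$ be even, $0<i\le j$, and $S_i\ne\emptyset$. Suppose that $f_{Z,i}\sim\omega^{i/2}(N)$ on each ordinary $Z\in S_i$. Then $S_i$ contains every ordinary block.
\end{lem}
\begin{proof}
We have $S_i\ne\{X_0\}$ by Lemma~\ref{dual}(i), since a nonzero form of degree less than $p-1$ cannot have $p-1$ zeros. Let $F\in B_i$ be the average of $N^{i/2}$. It equals $N^{i/2}$ on the blocks of $S_i$ and vanishes elsewhere. So $F\neq0$. The form $F\cdot(F-N^{i/2})$ has degree at most $p-1$ and vanishes on $\cP$. Hence $F=N^{i/2}$.
\end{proof}

\begin{lem}\label{two}
We have $e_Z=1$ for all blocks, except that $e_W=2$ in type {\rm(II)}. If $h\mid i$, every function in $A_i$ is $\Gamma$-invariant.
\end{lem}
\begin{proof}
In type (I) each $P_X$ is $\Gamma$-invariant, and Lemma~\ref{prod} applies. In type (II), put $i=e_Wh/2$. For $Z\ne W$, Lemma~\ref{prod} gives $f_{Z,i}\sim\omega^i(P_W)^{1/n}$. If $e_W\ge4$, this is $\sim\omega^{i/2}(N)$ on ordinary blocks. Then $W\in S_i$ by Lemma~\ref{spread}, which is false. So $e_W=2$, and $e_Z=1$ for $Z\ne W$. The functions $f_{Z,h}\sim\omega^h(P_W)^{1/n}$ and $f_{W,2h}\sim\omega^{h}(P_Y^2)^{1/n}$ are invariant, since $P_W$ and $P_Y^2$ are.
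\end{proof}

\begin{lem}\label{odd}
Let $m>1$ be an odd prime power dividing $p-1$. Put $i=j-j/m$, so that $i$ is even and $\omega^i$ has order $m$. Suppose $S_i\neq\emptyset$. Then $S_i$ contains every ordinary block, and it contains $X_0$ (for split $N$) exactly when $n\mid i$. Every function in $A_i$ is $\Gamma$-invariant.
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{claim}
f_{Z,i}^2\sim\omega^i(N)\quad\text{on each ordinary }Z\in S_i.
\end{equation}
Suppose first that $N$ is nonsplit. Then all block sizes divide $p+1$ and are prime to $m$. By Lemma~\ref{prod}, any block $X\ne Z$ lies in $S_i'$, and then $f_{Z,i}\sim\omega^i(P_X)^{1/k_X}$. This gives \eqref{claim}. For split $N$ we need three steps.

{\it Step 1: $B_i$ and $B_{i^*}$ are nonzero.} All blocks have size at most $j$, so $B_{i^*}\ne0$. Suppose $B_i=0$ and take $Z\in S_i$. Then $k_Z>i+1>(p-1)/3$. This forces $k_Z=j$, and $Z$ has an equation $x^j=cy^j$ with $c=\pm1$. By Lemma~\ref{dual}(i), $\bar f_{Z,i^*}$ is a form of degree $j+j/m$. It vanishes off $Z$, so it equals $(x^j+cy^j)F$ with $xy\mid F$. Its $m$-th power is $1$ on $Z$. So the form $F^m$ of degree $j$ agrees with $2^{-m}x^j$ on $Z$. Thus $F^m\in\la x^j,y^j\ra$, contrary to $xy\mid F$.

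{\it Step 2: the $f_{Z,i}$ are monomials.} By Lemma~\ref{dual}(iii), $B_iB_{i^*}$ contains a nonzero form supported on two blocks. The corresponding differential is the pullback, under $\mathbb P^1\to\mathbb P^1/\Gamma$, of a differential with two simple poles. So off $X_0$ the zeros of this form lie in $\cP$. They are simple on blocks of size $2n$, and at most double on $Y$ and $W$. On the other hand, the form vanishes doubly on every block outside $S_i$. Hence $S_i$ contains all blocks of size $2n$, and the greatest common divisor of $B_i$ is
\[
F_*=x^\alpha y^\beta\prod_{Z\in\{Y,W\}\setminus S_i}P_Z,
\]
where $\alpha=\beta=0$ if $X_0\in S_i$.

The forms in $B_iB_{i^*}$ are $\Gamma$-invariant. So for $g\in\Gamma$ the ratio $(F\circ g)/F$ is the same for all nonzero $F\in B_i$. It is therefore a constant times $(F_*\circ g)/F_*$. The linear characters of $D_n$ have order at most two, so $(F/x^\alpha y^\beta)^2$ is invariant. Hence
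\[
f_{Z,i}^2\sim\omega^i(N)\,\omega^{\alpha-\beta}(x/y)
\]
on each ordinary $Z\in S_i$. This proves \eqref{claim} if $X_0\in S_i$. Assume $X_0\notin S_i$. Project the last formula to the roots of unity of odd order and take the square root there. We get $f_{Z,i}\sim\omega(x^ay^b)$ for all $Z\in S_i$, with fixed $a,b$ such that $a+b\equiv i\pmod{p-1}$.

{\it Step 3: $a\equiv b\pmod{p-1}$.} Some $Z_1\in S_i$ has $\omega^j(N)=1$. If $\rho\ge6$, take the block containing the square of a generator of $\mu_\rho$. If $\rho\le4$, use that $|S_i|\ge2$ and that at most one block has $\omega^j(N)=-1$. By Lemma~\ref{two}, $Z_1\in S_j$ and $f_{Z_1,j}\sim\omega^j(x)$.

For $q\ge0$ put $a_q=2^qa$ and $b_q=2^qb$. Let $w\equiv2^qi+j\pmod{p-1}$ with $0<w<p-1$. The space $\bar A_w$ is spanned by the functions $x^{a_q}y^{b_q}\bar f_{Z,j}$, $Z\in S_i\cap S_j$. Expand functions on $(\F_p^*)^2$ in monomials, with exponents reduced to $0,\dots,p-2$. Since each $f_{Z,j}$ is $\sigma$-invariant, the monomials
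\begin{equation}\label{mono}
x^{a_q+j}y^{b_q}\quad\text{and}\quad x^{a_q}y^{b_q+j}
\end{equation}
have equal coefficients in every member of $\bar A_w$. For $Z_1$ these coefficients are nonzero.

The substitution $\iota:(x,y)\mapsto(1/x,1/y)$ multiplies each $\bar f_{Z,j}$ by $\pm1$. So it maps $\bar A_{w^*}$ onto $\bar A_w$. The forms in $B_w$ and $B_{w^*}$ are divisible by $xy$. Thus $B_w$ involves only monomials of reduced degree $w$, and $\iota B_{w^*}$ only those of reduced degree $w+p-1$. By Lemma~\ref{dual}(i), $\bar A_w=B_w\oplus\iota B_{w^*}$. Hence the two monomials \eqref{mono} have the same reduced degree. This means that the residues of $a_q$ and $b_q$ are both less than $j$ or both at least $j$. As $q$ is arbitrary, $a/(p-1)$ and $b/(p-1)$ have the same binary expansion modulo $1$. This proves \eqref{claim}.

Since $m$ is odd and $\omega^j(N)$ is constant on blocks, \eqref{claim} gives $f_{Z,i}\sim\omega^{i/2}(N)$. Lemma~\ref{spread} then settles the ordinary blocks, for $\cX'$ as well as for $\cX$.

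It remains to treat $X_0$. The function $Tf'_{Y,-i}\in A_i$ is $\Gamma$-invariant. Its value at $(1,0)$ is a nonzero multiple of $\sum_{\zeta^n=1}\omega^{i/2}(\zeta)$. So if $n\mid i$, then $X_0\in S_i$ and $f_{X_0,i}$ is invariant. Conversely, let $X_0\in S_i$. Then $Tf_{X_0,i}=c_1\omega^{-i}(x)+c_2\omega^{-i}(y)$ with $c_1c_2\ne0$, and on $Y$ this is a multiple of $\omega^{-i/2}(N)$. So $c_1\omega^{-i/2}+c_2\omega^{i/2}$ is constant on the group $\mu_n$ of odd order, and $n\mid i$.
\end{proof}

We now assemble the lemmas.

\begin{thm}\label{main}
Let $\cX$ be a nonsymmetric primitive translation scheme on $p^2$ vertices. Then one of the following holds.
\begin{enumerate}
\item[(i)] The relations of $\cX$ are the orbits of a standard group.
\item[(ii)] $p\equiv3\pmod4$, $p\ge11$, and $\cX$ is skew-symmetric. Merging its relations under the squares of $\F_p^*$ gives a skew-symmetric eight-class scheme whose nontrivial valencies are not all equal.
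\end{enumerate}
Conversely, the orbits of any standard group form a nonsymmetric primitive scheme.
\end{thm}
\begin{proof}
Let $\cX$ be exceptional. By Lemma~\ref{types}, $p\equiv3\pmod4$ and every $H_Z$ has odd order. The four blocks have size at least $3$, and each block $Z$ gives two merged relations of valency $jk_Z$. So (ii) holds.

Otherwise, the relations in a block $Z$ are the common level sets of the functions $f_{Z,i}$ in Lemmas~\ref{two} and~\ref{odd}. So they are $\Gamma$-invariant. The same lemmas give a group $H$ of odd order with $H_Z=H$ for all $Z$, except that $H_W=\pm H$ and $H_{X_0}=H\mu_n$. The group $H\times\Gamma$ is transitive on the lines of each block $Z$, and the stabilizer of such a line induces $H_Z$ on it. Its orbits are therefore the relations.

Conversely, a standard group is irreducible. The stabilizer of some line induces only $H$ on it, so some orbit is nonsymmetric.
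\end{proof}

\section{Schemes with few classes}

\begin{thm}\label{few}
Nonsymmetric primitive translation schemes on $p^2$ vertices exist exactly when $p\ge5$. Their least number of classes is $5$ if $s=1$, and $3\cdot2^{s-1}$ if $s\ge2$. Those with at most seven classes are the orbit schemes of $H\times D_n$, with $|H|=h$, in the following cases:
\[
\begin{array}{c|l|l|c}
\text{classes}&p&N&n\\\hline
5&p\equiv3\pmod4,\ p\ge7&\text{split}&(p-1)/2\\
5&p\equiv3\pmod8,\ p\ge11&\text{nonsplit}&(p+1)/4\\
6&p\equiv5\pmod8&\text{nonsplit}&(p+1)/2
\end{array}
\]
In particular, there is none with seven classes.
\end{thm}
\begin{proof}
A scheme in Theorem~\ref{main}(ii) has $s=1$, $p\ge11$ and at least eight classes. So we need only count orbits of standard groups, which exist exactly when $p\ge5$. Put $m=(p-1)/|H|$, an odd multiple of $2^s$, and $\rho=(p-\epsilon)/n$. A block $Z$ contains $(p-1)/|H_Z|$ relations. So the number of classes is
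\[
m\rho,\qquad\frac{m(\rho+1)}2,\qquad\frac{m(\rho+1)}2+\frac{p-1}{|H\mu_n|}
\]
for $H\times C_n$, for nonsplit $H\times D_n$ and for split $H\times D_n$, respectively. Here $\rho$ has the same $2$-part as $p-\epsilon$, and $(p-1)/|H\mu_n|\ge2^s$.

If $s=1$, these numbers are at least $8$, except for the second with $(m,\rho)=(2,4)$ and the third with $(m,\rho)=(2,2)$. Both exceptions equal $5$. If $s\ge2$, the smallest is the second with $(m,\rho)=(2^s,2)$, and all the others are at least $2^{s+1}$.
\end{proof}

\begin{remark}
We know no scheme as in Theorem~\ref{main}(ii). For four blocks of unequal sizes, the dimension count in Lemma~\ref{pencil}(ii) gives no admissible triple. Problem~\ref{prob} would be settled completely by showing that every skew-symmetric eight-class primitive translation scheme on $p^2$ vertices, $p\equiv3\pmod4$, has equal valencies.
\end{remark}

\end{document}
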